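\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title{Min-Max Energies That No Harmonic Map Attains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karpukhin and Stern associate a min-max energy $\mathcal{E}_f(M,g)$ to a closed manifold $(M,g)$ of dimension at least three and an essential map $f:S^k\to N$. They show that it is the energy of a stationary harmonic map $M\to N$ when $N$ contains no stable minimal two-spheres, which leaves open the targets $S^2$ and $\CP^m$. We prove that the conclusion fails for each of these targets. For every $m\geq 1$ and $\kappa<2$, there is a real-analytic metric of positive sectional curvature on $S^3$ for which all nonconstant stationary harmonic maps to $\CP^m$ have energy greater than $\kappa\mathcal{E}_f$, for every essential $f$ with $k\geq 3$. The metrics are arbitrarily small conformal perturbations of Berger metrics with short fibers. The main step is a rigidity theorem: below the energy of two bubbles, a stationary harmonic map is smooth and constant along the Hopf fibers.
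\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ and $N\subset \R^L$ be closed Riemannian manifolds, with $n\geq 3$. A map $u\in W^{1,2}(M,N)$ is a \emph{stationary harmonic map} if it is critical for
$$E(u):=\frac12\int_M|du|^2$$
both under variations in the target and under reparametrizations of the domain.

A general min-max construction of such maps was given by Karpukhin and Stern \cite{KS}. Fix a smooth potential $W$ on $\R^L$ that is comparable to $\dist(\cdot,N)^2$, and equal to it near $N$, and consider the Ginzburg--Landau energies
$$E_{\varepsilon}(u):=\int_M\frac12|du|^2+\varepsilon^{-2}W(u)$$
on $W^{1,2}(M,\R^L)$. Given a homotopically nontrivial map $f:S^k\to N$ with $k\geq 3$, let $\Gamma_f$ be the set of continuous families $y\mapsto u_y\in W^{1,2}(M,\R^L)$, parametrized by the closed unit ball of $\R^{k+1}$, such that $u_y\equiv f(y)$ when $|y|=1$. Set
\begin{equation}
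\mathcal{E}_{f,\varepsilon}:=\inf_{(u_y)\in\Gamma_f}\max_yE_{\varepsilon}(u_y),\qquad \mathcal{E}_f(M,g):=\lim_{\varepsilon\to 0}\mathcal{E}_{f,\varepsilon}.
\end{equation}
The number $\mathcal{E}_f$ is positive and finite, and there are critical points $u_{\varepsilon}$ of $E_{\varepsilon}$ at the levels $\mathcal{E}_{f,\varepsilon}$. It is proved in \cite{KS} that, \emph{if $N$ contains no stable minimal two-spheres}, a subsequence of the $u_{\varepsilon}$ converges strongly to a stationary harmonic map of energy $\mathcal{E}_f$.

This hypothesis, which goes back to Hsu \cite{Hsu}, excludes the two-sphere and the complex projective spaces. Karpukhin and Stern single out these targets as the borderline case that their methods do not reach (\cite{KS}, Remark 1.2). The case $S^3\to S^2$ is also the setting of the min-max theory proposed by Rivi\`ere \cite{Riv}. It is easy to see that compactness fails here: composing the Hopf map with conformal dilations of $S^2$ gives harmonic maps that concentrate along a circle. But all of these maps have the same energy, so such examples do not decide whether the min-max level is attained.

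Our main result shows that it need not be, and that there may be no harmonic map at any nearby level. We give $\CP^m$ the Fubini--Study metric of holomorphic sectional curvature $1$, so that $\CP^1$ is the unit sphere $S^2$, and we fix any isometric embedding $\CP^m\subset\R^L$.

\begin{thm}\label{mainthm}
For every $m\geq 1$ and $\kappa\in[1,2)$, there is a real-analytic metric $g$ of positive sectional curvature on $S^3$ such that
\begin{equation}\label{maingap}
E(u)>\kappa\,\mathcal{E}_f(S^3,g)>0
\end{equation}
for every nonconstant stationary harmonic map $u:(S^3,g)\to\CP^m$ and every homotopically nontrivial $f:S^k\to \CP^m$ with $k\geq 3$. Moreover, every weak limit of the min-max solutions $u_{\varepsilon}$ has energy strictly less than $\mathcal{E}_f$, and no such limit is a nonconstant stationary harmonic map.
\end{thm}

To describe the metrics, let $\pi:S^3\to S^2$ be the Hopf fibration over the unit sphere. Let $g_{\delta}$ be the Berger metric for which $\pi$ is a Riemannian submersion with fibers of length $\delta$. Writing $x_3$ for the height function on $S^2$, we set
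\begin{equation}\label{wdef}
w:=1+\frac{\eta}{4}(2+3x_3-x_3^3),\qquad g_{\delta,\eta}:=(w\circ\pi)^2g_{\delta}.
\end{equation}
In Section \ref{minmax} we check that $\mathcal{E}_f(S^3,g_{\delta,\eta})\leq 4\pi\delta(1+\eta)$. Theorem \ref{mainthm} then follows from a classification of all stationary harmonic maps of low energy.

\begin{thm}\label{rigidthm}
For every $m\geq 1$ and $\Lambda<8\pi$, there exists $\delta_0>0$ such that the following holds for $0<\delta<\delta_0$ and $0\leq\eta<\delta_0$. Let $u:(S^3,g_{\delta,\eta})\to\CP^m$ be a stationary harmonic map with
$$E(u)\leq\Lambda\delta.$$
If $\eta>0$, then $u$ is constant. If $\eta=0$, then $u$ is either constant, or equal to $\omega\circ\pi$ for a holomorphic or antiholomorphic diffeomorphism $\omega$ from $S^2$ onto a projective line.
\end{thm}

\begin{remark}\label{s3rk}
Theorem \ref{rigidthm} is not a consequence of the collapsing alone. Its analog for the target $S^3$ is false for all small $\delta$ and $\eta>0$, although harmonic two-spheres in $S^3$ have the same energies as those in $S^2$ (see Remark \ref{s3proof}).
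\end{remark}

The obstruction itself is simple. If $u=\omega\circ\pi$, then $\omega$ is critical for the weighted energy $\int_{S^2}w|d\omega|^2$, and varying along the conformal field $X=\nabla x_3$ gives
$$\int_{S^2}X(w)|d\omega|^2=0.$$
For $\eta>0$, this forces $\omega$ to be constant. Identities of this kind go back to Kazdan and Warner \cite{KW}, and are familiar for weighted harmonic maps of surfaces (compare \cite{LW}). The work lies in showing that $u$ is constant along the fibers. A priori, $u$ may be singular, and it may concentrate in a tube much thinner than $\delta$, at whose scale the fibers are very long.

Let $v$ be the derivative of $u$ along the fibers. We introduce the length $\mu=\delta\|v\|$, and show that on scales much larger than $\mu$ the map bubbles like a harmonic map of a surface. A sharp decay estimate away from the tube, combined with Derrick's scaling identity \cite{Der}, then shows that the tube is much wider than $\mu$. Hence $u$ is smooth, and close to a projective line at the scale of the tube. These steps occupy Sections \ref{prelims} and \ref{limits}. The stability of lines enters in Section \ref{invariance}, where two Weitzenb\"ock formulas show that $v=0$, with constants independent of the width of the tube.

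Our results say nothing about harmonic maps of larger energy, whatever their Morse index. In particular, we do not decide whether every closed three-manifold admits some nonconstant stationary harmonic map to $S^2$.

\section{Preliminaries}\label{prelims}

\subsection{Notation and Inner Variations}

In Sections \ref{prelims}--\ref{invariance}, we fix $N=\CP^m$ and $\Lambda<8\pi$. We take $0<\delta\leq1$ and $0\leq\eta\leq 1$, and $u$ denotes a stationary harmonic map $(S^3,g_{\delta,\eta})\to N$ with $E(u)\leq\Lambda\delta$. Functions on $S^2$ are identified with their pullbacks to $S^3$, and vector fields with their horizontal lifts. All norms and derivatives on $S^3$ refer to the Berger metric $g_{\delta}$. In this section, constants are independent of $\delta$, $\eta$ and $u$.

Let $T$ be the unit Killing field tangent to the fibers, and $\alpha$ the dual one-form. With a suitable choice of orientations,
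$$g_{\delta}=\pi^*g_{S^2}+\alpha^2,\qquad d\alpha=b\,\pi^*dA,\qquad b:=\frac{\delta}{4\pi}.$$
We write $\overline{F}$ for the fiberwise average of a function $F$. An integral with no domain indicated is taken over $S^3$ with respect to $\delta^{-1}dvol_{g_{\delta}}$, so that $\int F=\int_{S^2}\overline{F}\,dA$, and $\|\cdot\|$ is the corresponding $L^2$ norm. Set
$$e:=\frac12|du|^2,\qquad v:=du(T),\qquad \mu:=\delta\|v\|.$$
Since $E(u)=\delta\int we$ and $1\leq w\leq 1+\eta$, we have $\int e\leq\Lambda$ and $\mu\leq C\delta$. From (\ref{wdef}) we find $|\nabla w|=\frac34\eta(1-x_3^2)^{3/2}$ and $|\nabla^2w|\leq C\eta(1-x_3^2)$, and therefore
\begin{equation}\label{flat}
|\nabla^2w|^2\leq C|\nabla w|\quad\text{on }S^2.
\end{equation}

In this notation, $u$ is a weak solution of
\begin{equation}\label{el}
\Div(w\,du)=w\tr\II(du,du),
\end{equation}
where $\II$ is the second fundamental form of $N\subset\R^L$. Stationarity says that
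\begin{equation}\label{stat}
\int \Div(wZ)\,e-w\langle\nabla Z,du^*du\rangle=0
\end{equation}
for every smooth vector field $Z$ on $S^3$.

\begin{lem}\label{virial}
Let $X$ be a vector field on $S^2$, let $X^{\perp}$ be its rotation by $\pi/2$, and let $\mathring{\nabla}X$ be the trace-free symmetric part of $\nabla X$. Then
\begin{equation}\label{vireq}
\int X(w)e+\frac{w}{2}(\Div X)|v|^2-w\langle\mathring{\nabla}X,du^*du\rangle=b\int w\langle v,du(X^{\perp})\rangle.
\end{equation}
\end{lem}

\begin{proof}
The horizontal lift of $X$ satisfies $\mathcal{L}_X\alpha=\iota_Xd\alpha=b(X^{\perp})^{\flat}$. Hence
$$\frac12\mathcal{L}_Xg_{\delta}=\pi^*\Big(\mathring{\nabla}X+\frac12(\Div X)g_{S^2}\Big)+b\,\alpha\cdot(X^{\perp})^{\flat},$$
where the last product is the symmetric one. Now take $Z=X$ in (\ref{stat}).
\end{proof}

Let $D_s(x)$ denote the geodesic disk of radius $s$ in $S^2$. For local arguments, we lift $u$ to the universal cover $D_1(x)\times\R$ of $\pi^{-1}(D_1(x))$. In the radial gauge, $T=\partial_t$ and $\alpha=dt+b\alpha_0$ for a fixed one-form $\alpha_0$ on the disk. The lifted metrics thus have uniformly bounded geometry, and $u$ is $\delta$-periodic in $t$. Integrals over subsets of $D_1(x)\times\R$ are taken with respect to $dA\,dt$, and those over slices with respect to $dA$. We set $Q_s(x,t):=D_s(x)\times(t-s,t+s)$.

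We will use the following known facts.
\begin{enumerate}
\item[(A)] By periodicity, $\int_{Q_1}e\leq C$. The monotonicity formula for stationary maps (see \cite{Lin}) then gives
\begin{equation}\label{mono}
s^{-1}\int_{Q_s}e\leq C\quad\text{for all }s\leq 1.
\end{equation}
\item[(B)] There exists $\epsilon_0>0$ such that, if $s^{-1}\int_{Q_s}e\leq\epsilon_0$, then $u$ is smooth on $Q_{s/2}$ and satisfies $s^2|du|^2\leq Cs^{-1}\int_{Q_s}e$ there, with scale-invariant bounds on all higher derivatives. The singular set of $u$ is closed and $\mathcal{H}^1$-null \cite{Bet,Sch}.
\item[(C)] A harmonic map of finite energy on a punctured surface extends smoothly across the punctures \cite{SU}. A nonconstant harmonic map $S^2\to\CP^m$ has energy at least $8\pi$, unless it is a holomorphic or antiholomorphic diffeomorphism onto a line, in which case its energy is $4\pi$. This follows from the classification in \cite{EW}.
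\end{enumerate}

\subsection{Regularity from Averaged Energy Bounds}

Applying (\ref{stat}) to vertical vector fields lets us compare the energies of different slices.

\begin{lem}\label{fluxlem}
Let $D=D_1(x)$ and $0\leq\chi\in C_c^{\infty}(D)$. For almost all $t$ and $t'$,
\begin{equation}\label{flux}
\int_{D\times\{t\}}\chi e\leq C\left(\int_{D\times\{t'\}}\chi e+\int_{D\times\{t\}}\chi|v|^2+\int_{D\times I}|\nabla\chi||v||du|\right),
\end{equation}
where $I$ is the interval between $t$ and $t'$. We may also take for $t'$ any value such that $u$ is smooth near $\mathrm{spt}(\chi)\times\{t'\}$.
\end{lem}

\begin{proof}
Take $Z=\chi\zeta(t)T$ in (\ref{stat}), with $\zeta\in C_c^{\infty}(\R)$. Since $T$ is Killing and $T(w)=0$, we find that
$$h(t):=\int_{D\times\{t\}}\chi w\big(e-\langle v,du(\nabla t)\rangle\big)$$
has distributional derivative $-\int_{D\times\{t\}}w\langle v,du(\nabla\chi)\rangle$. Moreover,
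$$\int_{D\times\{t\}}\chi\Big(\frac e2-C|v|^2\Big)\leq h(t)\leq C\int_{D\times\{t\}}\chi e,$$
and (\ref{flux}) follows. For the last assertion, note that $h$ is continuous near such a value of $t'$.
\end{proof}

Observe that (\ref{flux}) is invariant under dilations. As a first consequence, above the scale $\mu$ we can test for regularity using only the averaged energy $\overline{e}$.

\begin{lem}\label{epsreg}
There exists $\epsilon_1>0$ such that, if $s\leq\frac14$ and
$$\Theta:=\int_{D_{2s}(x)}\overline{e}+\frac{\mu}{s}\leq\epsilon_1,$$
then $u$ is smooth over $D_{s/2}(x)$ and satisfies $s^2|du|^2\leq C\Theta$ there, with scale-invariant bounds on all higher derivatives.
\end{lem}

\begin{proof}
By (B), it is enough to show that $s^{-1}\int_{Q_s(x,t_0)}e\leq C\Theta$ for every $t_0$. If $s\geq\delta$, this follows from periodicity.

If $s<\delta$, choose $\chi$ supported in $D_{2s}(x)$ and equal to $1$ on $D_s(x)$, with $\chi\leq1$ and $|\nabla\chi|\leq C/s$. Average (\ref{flux}) over $t'\in(t_0,t_0+\delta)$ and $t\in(t_0-s,t_0+s)$. All of these values lie in an interval of length $2\delta$, so we obtain
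$$s^{-1}\int_{Q_s(x,t_0)}e\leq C\left(\int_{D_{2s}(x)}\overline{e}+\frac{\delta}{s}\|v\|^2+\frac{\delta}{s}\|v\|\|du\|\right).$$
Since $\|v\|\leq\|du\|\leq C$, the right-hand side is at most $C\Theta$.
\end{proof}

Next, we estimate the oscillation of $u$ along the fibers in regions where it is smooth. Here $u$ and $v$ are regarded as $\R^L$-valued functions, and we note that $\overline{v}=0$.

\begin{lem}\label{osclem}
Suppose that $s\leq 1$, and that $u$ is smooth with $|du|\leq C_0/s$ over $D_s(x)$. Set $V^2:=\int_{D_s(x)}\overline{|v|^2}$. Then on the fiber over $x$,
\begin{equation}\label{osc}
\big(\overline{|v|^2}\big)^{1/2}\leq\frac{CV}{s},\qquad |u-\overline{u}|+s|du-d\overline{u}|\leq\frac{C\delta V}{s}\leq\frac{C\mu}{s},
\end{equation}
where $C$ depends on $C_0$.
\end{lem}

\begin{proof}
Differentiating (\ref{el}) in $t$ gives a linear elliptic system for $v$, whose first-order and zeroth-order coefficients are bounded by $C/s$ and $C/s^2$. Interior estimates yield
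$$(|v|^2+s^2|dv|^2)(x,t)\leq Cs^{-3}\int_{Q_s(x,t)}|v|^2.$$
Averaging in $t$, we get $\overline{|v|^2}+s^2\overline{|dv|^2}\leq Cs^{-2}V^2$ at $x$. The function $u-\overline{u}$ and the coordinate components of $du-d\overline{u}$ have mean zero in $t$, and their $t$-derivatives are $v$ and the components of $dv$. Integrating over one period gives the second estimate.
\end{proof}

\section{Limits of Harmonic Maps as $\delta\to 0$}\label{limits}

We now consider sequences $\delta_j\to 0$ and $\eta_j\to 0$, and \emph{nonconstant} maps $u_j$ as above. We pass to subsequences freely, and often drop the index $j$. From now on, constants may depend on the sequence, but not on $j$.

\subsection{Bubbling Above the Scale $\mu$}

We take limits in two ways:
\begin{enumerate}
\item[(a)] on $\Sigma=S^2$, without rescaling, in which case we set $s_j=1$;
\item[(b)] on $\Sigma=\R^2$, after dilating by $s_j^{-1}$ in normal coordinates about points $x_j\in S^2$, where $s_j\to 0$ and $\mu_j/s_j\to 0$.
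\end{enumerate}
In case (b), the coordinate $t$ is dilated as well. The mass of $\overline{e}_j\,dA$ is unchanged by the dilation.

\begin{prop}\label{bubbling}
In either case, after passing to a subsequence, there are a finite set $\mathcal{Z}\subset\Sigma$ and a smooth harmonic map $\omega:\Sigma\to N$ such that $u_j\to\omega$ smoothly over compact subsets of $\Sigma\setminus \mathcal{Z}$, uniformly along the fibers. The measures $\overline{e}_j\,dA$ converge to the sum of $\frac12|d\omega|^2dA$ and atoms of mass
$$\theta_z\geq4\pi$$
at the points $z\in \mathcal{Z}$. Consequently, either $\mathcal{Z}$ is empty, or $\mathcal{Z}$ is a single point and $\omega$ is constant.
\end{prop}

\begin{proof}
Pass to a limit of the measures $\overline{e}_j\,dA$, and let $\mathcal{Z}$ be the set of its atoms of mass at least $\epsilon_1/2$. Away from $\mathcal{Z}$, Lemma \ref{epsreg} bounds all derivatives of $u_j$ locally, and Lemma \ref{osclem} shows that $u_j-\overline{u}_j\to0$. A subsequence therefore converges smoothly to a map $\omega$ that is independent of $t$. Since $w\to1$ and $b\to0$, the map $\omega$ is harmonic, and it extends across $\mathcal{Z}$ by (C).

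Next, we claim that
\begin{equation}\label{vzero}
\|v_j\|\to0.
\end{equation}
For this we use the limit (a). By what we have just shown, any limit of the measures $\overline{|v_j|^2}\,dA$ is supported on the finite set $\mathcal{Z}$. Fix $z\in\mathcal{Z}$, and apply Lemma \ref{virial} to $X=\chi(|y|/s)\,y$, where $y$ denotes normal coordinates at $z$ and $\chi$ is a cutoff equal to $1$ near $0$. Then $|\nabla X|\leq C$, while $X=0$, $\Div X=2$ and $\mathring{\nabla}X=0$ at $z$. For small $s$, letting $j\to\infty$ shows that the limit measure has mass at most $C\int_{D_{Cs}(z)}|d\omega|^2$ at $z$. Letting $s\to0$ proves (\ref{vzero}).

To bound $\theta_z$ from below, we extract a bubble on a well-chosen slice, following Lin (\cite{Lin}, Section 3). Fix $\sigma>0$ and a small closed disk $D$ centered at $z$ that contains no other point of $\mathcal{Z}$. For large $j$, we can choose $t_j$ so that $u_j$ is smooth near $D\times\{t_j\}$,
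\begin{equation}\label{slice1}
\int_{D\times\{t_j\}}e_j\leq(1+\sigma)\int_D\overline{e}_j,
\end{equation}
and
\begin{equation}\label{slice2}
\sup_{s>0}\frac1s\int_{D\times(t_j-s,t_j+s)}|v_j|^2\leq\|v_j\|.
\end{equation}
Indeed, the first condition holds for almost every $t$ by (B). The second holds on a fraction at least $\sigma/(1+\sigma)$ of each period. By the weak-type maximal inequality, the third fails on a fraction at most $C\|v_j\|$, which tends to zero.

Let $m_j$ be the maximum of $|du_j|$ on $D\times\{t_j\}$, attained at $(y_j,t_j)$. Suppose that $m_j$ were bounded along a subsequence. Taking $t'=t_j$ in (\ref{flux}) and averaging in $t$ over one period, we would find
$$\int_{D_s(z)}\overline{e}_j\leq C\Big(s^2+\|v_j\|^2+\frac{\mu_j}{ss_j}\Big)$$
for all small $s$, contradicting $z\in\mathcal{Z}$. So $m_j\to\infty$, and hence $y_j\to z$.

Dilate by $m_j$ about $(y_j,t_j)$, and call the resulting maps $U_j$. They satisfy $|dU_j|\leq1$ on $\{t=0\}$, with equality at the origin. Their energies are locally bounded by (\ref{mono}), and $\partial_tU_j\to0$ in $L^2_{loc}$ by (\ref{slice2}). Thus (\ref{flux}), with $t'=0$, gives
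$$\limsup_{j\to\infty}s^{-1}\int_{Q_s(y,0)}|dU_j|^2\leq Cs^2$$
for every $y\in\R^2$ and $s>0$. By (B), a subsequence converges smoothly on compact subsets of a slab around $\{t=0\}$. The limit is independent of $t$, and defines a nonconstant harmonic map $\R^2\to N$. By (\ref{slice1}), its energy is at most
$$(1+\sigma)\Big(\theta_z+\frac12\int_D|d\omega|^2\Big),$$
and by (C) it is at least $4\pi$. Letting $\sigma\to0$ and shrinking $D$ gives $\theta_z\geq4\pi$.

The last assertion follows from (C), since the total mass is at most $\Lambda<8\pi$.
\end{proof}

\subsection{Decay Away from the Concentration Fiber}\label{decaysec}

In this subsection and the next, we assume that $\mathcal{Z}=\{z\}$ in the limit (a). Let $\lambda=\lambda_j>0$ be the smallest radius for which some disk $D_{\lambda}(a)$, $a=a_j$, satisfies
$$\int_{D_{\lambda}(a)}\overline{e}=\pi.$$
Then $\lambda\to0$ and $a\to z$. We set
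$$\ell:=\max\{\lambda,\mu\}\to0,\qquad r:=\dist_{S^2}(\cdot,a).$$

\begin{lem}\label{necklem}
For every $\tau>0$ there exists $R<\infty$ such that, for large $j$, the map $u$ is smooth on $\{r\geq R\ell\}$ and satisfies $|du|\leq\tau/r$ there.
\end{lem}

\begin{proof}
We apply Lemma \ref{epsreg} at $x$ with $s=r(x)/16$. It suffices to show that
\begin{equation}\label{noneck}
\int_{D_{r(x_j)/8}(x_j)}\overline{e}_j\to0
\end{equation}
for any subsequence and any points $x_j$ with $r(x_j)/\ell_j\to\infty$. If $r(x_j)$ stays bounded away from zero, this follows from the limit (a). If $r(x_j)\to0$, take the limit (b) about $a_j$ with $s_j=r(x_j)$. The limit measure has an atom at the origin, because $\lambda_j/s_j\to0$. By Proposition \ref{bubbling}, it has no other mass, which gives (\ref{noneck}).
\end{proof}

We now improve this to the exact decay rate of a single bubble. No loss in the exponent can be allowed, since $\ell$ may be arbitrarily small compared with $\delta$.

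\begin{prop}\label{decay}
There exist $R,C<\infty$ such that, for large $j$,
\begin{equation}\label{decayest}
|du|\leq\min\Big\{\frac1r,\frac{C\ell}{r^2}\Big\}\quad\text{on }\{r\geq R\ell\}.
\end{equation}
In particular,
\begin{equation}\label{moments}
\int re\leq C\ell\quad\text{and}\quad\int r^3e\leq C\ell^2.
\end{equation}
\end{prop}

\begin{proof}
Let $\tau\in(0,1)$ be a constant to be chosen, take $R$ from Lemma \ref{necklem}, and set
$$S:=\sup_{\{r\geq R\ell\}}r^2|du|<\infty.$$
Until $\tau$ is fixed, the constants $C$ below are independent of $\tau$ and $R$.

Averaging (\ref{el}) over the fibers gives $\Div(w\nabla\overline{u})=F$ on $S^2$, where $|F|\leq C\overline{e}$ and $\int_{S^2}F=0$. The Green's function $G$ of this operator satisfies $|\nabla_xG|\leq C/d$ and $|\nabla_x\nabla_yG|\leq C/d^2$, where $d=\dist(x,y)$. Treating the cases $r(y)\leq r(x)/2$ and $r(y)>r(x)/2$ separately, we see that
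$$|\nabla_xG(x,y)-\nabla_xG(x,a)|\leq\frac{Cr(y)}{r(x)\dist(x,y)}.$$
Since $F$ has mean zero, it follows that, for $r(x)\geq2R\ell$,
\begin{equation}\label{green}
r(x)^2|\nabla\overline{u}(x)|\leq C\int_{S^2}\frac{r(x)}{\dist(x,y)}\,r(y)\overline{e}(y)\,dA(y).
\end{equation}

We split this integral into three parts. The disk $\{r\leq R\ell\}$ contributes at most $CR\ell$. On $D_{r(x)/2}(x)$ we have $r\overline{e}\leq\tau S/r^2$, so this disk contributes at most $C\tau S$. The remaining region contributes at most
$$C\int_0^{\infty}\min\{\tau^2,S^2r^{-2}\}\,dr=2C\tau S.$$

Lemma \ref{osclem}, with $s=r(x)/4$, shows that $r^2|du-d\overline{u}|\leq C\mu\leq C\ell$ on the fiber over $x$. Finally, $r^2|du|\leq2R\ell$ on $\{R\ell\leq r\leq2R\ell\}$. Altogether,
$$S\leq CR\ell+C\tau S.$$
Choosing $\tau$ with $C\tau\leq\frac12$ proves (\ref{decayest}). Integrating (\ref{decayest}), and using $\int e\leq\Lambda$ on $\{r\leq R\ell\}$, we obtain (\ref{moments}).
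\end{proof}

\subsection{The Width of the Tube}

We can now compare the two scales $\mu$ and $\lambda$.

\begin{prop}\label{derrick}
For large $j$, we have $\ell=\lambda$, and
\begin{equation}\label{derest}
\mu\leq C\delta\lambda,\qquad\int|\nabla w|^2e\leq C\lambda^2.
\end{equation}
\end{prop}

\begin{proof}
First, apply Lemma \ref{virial} to a unit-speed rotation field $X$ of $S^2$ with $X(w)(a)=|\nabla w(a)|$. This gives $|\int X(w)e|\leq C\delta\|v\|\leq C\ell$. Since $\int e\geq\pi$, we deduce from (\ref{moments}) that
$$|\nabla w(a)|\leq C\ell+C\int re\leq C\ell.$$
By (\ref{flat}), $|\nabla^2w(a)|\leq C\ell^{1/2}$, so Taylor's theorem gives
$$|\nabla w|\leq C(\ell+\ell^{1/2}r+r^2)\leq C(\ell+r^2).$$
Using (\ref{moments}) again, we conclude that
\begin{equation}\label{wmoments}
\int\big(|\nabla w|^2+r|\nabla w|\big)e\leq C\ell^2.
\end{equation}

Next, apply Lemma \ref{virial} to the conformal field $X=-\nabla\cos r$, for which $|X|\leq r$ and $\Div X=2\cos r$. By (\ref{wmoments}),
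\begin{equation}\label{der1}
\int w\cos r\,|v|^2\leq C\ell^2+\delta\left|\int w\langle v,du(X^{\perp})\rangle\right|.
\end{equation}
The region $\{r\leq2R\ell\}$ contributes at most $C\ell\|v\|$ to the last integral. On its complement we may replace $du$ by $du-d\overline{u}$, because $\overline{v}=0$. Lemma \ref{osclem} and Fubini's theorem give
\begin{align*}
\int \mathbf{1}_{\{r\geq2R\ell\}}\,r^2|du-d\overline{u}|^2&\leq C\delta^2\int_{S^2}r(x)^{-2}\Big(\int_{D_{r(x)/4}(x)}\overline{|v|^2}\Big)dA(x)\\
&\leq C\mu^2.
\end{align*}
The right-hand side of (\ref{der1}) is therefore at most $C\ell^2+C\delta\|v\|(\ell+\mu)\leq C\ell^2$.

On $\{r\leq1\}$ we have $\cos r\geq\frac12$, and on $\{r\geq1\}$ we have $|v|\leq C\ell$ by (\ref{decayest}). Hence $\|v\|\leq C\ell$, that is,
$$\mu\leq C\delta\max\{\lambda,\mu\}.$$
Since $\delta\to0$, it follows that $\ell=\lambda$ for large $j$, and (\ref{derest}) holds.
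\end{proof}

\subsection{Comparison with a Single Line}

To summarize the results of this section, we need some more notation. Let $J$ be the complex structure of $N$. For a local oriented orthonormal frame $e_1,e_2$ on $S^2$, write $u_i=du(e_i)$ and
$$P:=\frac12(u_1-Ju_2),\qquad B:=\frac12(u_1+Ju_2).$$
These are the holomorphic and antiholomorphic parts of the horizontal derivative of $u$, and their norms do not depend on the frame.

Given $a\in S^2$ and $\lambda\in(0,1]$, set $r=\dist(\cdot,a)$ and
$$\rho:=\frac{\lambda}{\lambda^2\cos^2(r/2)+\sin^2(r/2)}.$$
The metric $\rho^2g_{S^2}$ is the pullback of $g_{S^2}$ by a conformal dilation, and $\rho$ is uniformly comparable to $\lambda/(\lambda^2+r^2)$.

\begin{prop}\label{profile}
After passing to a subsequence, and composing with complex conjugation on $\CP^m$ if necessary, the maps $u_j$ are smooth, and there are $a_j\in S^2$ and $\lambda_j\in(0,1]$ such that
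\begin{enumerate}
\item[(i)] $|du|\leq C\rho$ on $S^3$;
\item[(ii)] $\rho\leq C|P|$ on $\{r\leq\lambda\}$;
\item[(iii)] $|B|/\rho\to0$ uniformly on $\{r\leq R\lambda\}$, for every $R<\infty$;
\item[(iv)] $\mu/\lambda\to0$ and $\int|\nabla w|^2e\leq C\lambda^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $\mathcal{Z}=\varnothing$ in the limit (a). Then the maps $u_j$ are smooth for large $j$, and converge to $\omega$. If $\omega$ were constant, they would eventually take values in a small convex ball, and so be constant by the maximum principle. Thus $\omega$ parametrizes a line by (C), and we may assume that it is holomorphic. Properties (i)--(iv) then hold with $\lambda=1$ and any $a$.

Otherwise, take $a$ and $\lambda$ as in Section \ref{decaysec}. Proposition \ref{derrick} gives (iv), so we can take the limit (b) about $a_j$ with $s_j=\lambda_j$. Every disk of radius $\lambda$ has mass at most $\pi$, so this limit has no atoms. Since $D_{\lambda}(a)$ has mass $\pi$, the limit map is nonconstant, and we may again assume that it is a holomorphic parametrization of a line. The smooth convergence gives (ii) and (iii), as well as smoothness and (i) on each region $\{r\leq R\lambda\}$. Proposition \ref{decay} covers the rest of $S^3$.
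\end{proof}

\section{Invariance Along the Fibers}\label{invariance}

We continue with the sequence given by Proposition \ref{profile}, and show that $v=0$ for large $j$.

\subsection{Two Weitzenb\"ock Estimates}

Let $\xi$ be a section of a Hermitian vector bundle over $S^3$, with complex structure $J$, unitary connection $\nabla$ and curvature $\Omega$. Write $\nabla_i=\nabla_{e_i}$ and $|\nabla^h\xi|^2=|\nabla_1\xi|^2+|\nabla_2\xi|^2$. The one-form $\gamma:=\langle\xi,J\nabla\xi\rangle$ satisfies
$$d\gamma(e_1,e_2)=2\langle\nabla_1\xi,J\nabla_2\xi\rangle+\langle\xi,J\Omega(e_1,e_2)\xi\rangle.$$
For a smooth function $\varphi$ on $S^2$, Stokes's theorem applied to $\varphi\gamma\wedge\alpha$ therefore gives
\begin{multline}\label{weitz}
\int\varphi|\nabla_1\xi\pm J\nabla_2\xi|^2=\int\varphi|\nabla^h\xi|^2\mp\int\varphi\langle\xi,J\Omega(e_1,e_2)\xi\rangle\\
\pm\int\big(b\varphi\gamma(T)-(d\varphi\wedge\gamma)(e_1,e_2)\big).
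\end{multline}

Let $\mathcal{K}(X,Y):=\langle Y,JR^N(X,JX)Y\rangle$ denote the bisectional curvature of $N$. Recall that
\begin{equation}\label{bisec}
\mathcal{K}(X,Y)=\langle R^N(Y,X)X,Y\rangle+\langle R^N(Y,JX)JX,Y\rangle,
\end{equation}
and that $\frac12|X|^2|Y|^2\leq\mathcal{K}(X,Y)\leq|X|^2|Y|^2$. Since $u_1=P+B$ and $u_2=J(P-B)$, and $R^N$ is $J$-invariant, the curvature of $u^*TN$ satisfies
\begin{equation}\label{curv}
\langle\xi,JR^N(u_1,u_2)\xi\rangle=\mathcal{K}(P,\xi)-\mathcal{K}(B,\xi).
\end{equation}
We now view $v$ as a section of $u^*TN$, and set
$$\mathcal{D}v:=\nabla_1v+J\nabla_2v,\qquad\mathcal{Y}:=\big(\|\nabla_Tv\|^2+\|\mathcal{D}v\|^2\big)^{1/2}.$$

The first estimate uses the complex form of the second variation, as in Siu and Yau \cite{SY}.

\begin{lem}\label{jacobi}
We have
$$\mathcal{Y}^2\leq C\int|du||B||v|^2+C\|v\|\mathcal{Y}+C\|v\|^2.$$
\end{lem}

\begin{proof}
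The flow of $T$ preserves $g_{\delta,\eta}$, so the second variation of energy vanishes in the direction $v$:
\begin{equation}\label{secvar}
\int w\Big(|\nabla_Tv|^2+|\nabla^hv|^2-\sum_{i=1}^2\langle R^N(v,u_i)u_i,v\rangle\Big)=0.
\end{equation}
By (\ref{bisec}), the curvature sum equals $\mathcal{K}(P,v)+O(|du||B||v|^2)$. Rewrite $\int w|\nabla^hv|^2$ using (\ref{weitz}), with the upper sign, $\varphi=w$ and $\xi=v$. By (\ref{curv}), the terms $\mathcal{K}(P,v)$ cancel, and we are left with
$$\mathcal{Y}^2\leq C\int|du||B||v|^2+C\|v\|\|\nabla_Tv\|+\left|\int(dw\wedge\gamma)(e_1,e_2)\right|.$$
Up to errors bounded by $|v||\mathcal{D}v|$, we have $\gamma(e_1)=\frac12e_2(|v|^2)$ and $\gamma(e_2)=-\frac12e_1(|v|^2)$. Thus
$$(dw\wedge\gamma)(e_1,e_2)=-\frac12\langle\nabla w,\nabla|v|^2\rangle+O(|v||\mathcal{D}v|),$$
and an integration by parts completes the proof.
\end{proof}

The second estimate bounds $B$ by the horizontal part of the tension field. (Compare Topping's estimate for almost holomorphic maps between two-spheres \cite{Top}.)

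\begin{lem}\label{bochner}
For large $j$, we have $\big\||du||B|\big\|\leq C(\mathcal{Y}+\lambda)$.
\end{lem}

\begin{proof}
Rotating the frame by an angle $\vartheta$ multiplies $B$ by $e^{-\vartheta J}$. So $B$ is a section of $u^*TN\otimes_{\mathbb{C}}\pi^*TS^2$, which we equip with the product connection. We compute in a frame that is synchronous at a given point of $S^2$. On the fiber over that point, $[e_1,e_2]=-bT$ and $[T,e_i]=0$, and the harmonic map equation reads
$$\nabla_1u_1+\nabla_2u_2+\nabla_Tv+du(\nabla\log w)=0.$$
It follows that
$$2(\nabla_1B-J\nabla_2B)=-\nabla_Tv-du(\nabla\log w)-bJv,\qquad2\nabla_TB=\mathcal{D}v.$$
By Proposition \ref{profile}(iv), the first of these has $L^2$ norm at most $C(\mathcal{Y}+\lambda)$.

Now apply (\ref{weitz}) with the lower sign, $\varphi=1$ and $\xi=B$. The curvature of $TS^2$ contributes $|B|^2$, so by (\ref{curv}),
$$\int|\nabla^hB|^2+|B|^2+\mathcal{K}(P,B)-\mathcal{K}(B,B)\leq C(\mathcal{Y}+\lambda)^2+b\|B\|\mathcal{Y}.$$
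Absorbing $\|B\|$ on the left, we obtain
\begin{equation}\label{boch1}
\mathcal{B}:=\int|\nabla^hB|^2+|P|^2|B|^2\leq C(\mathcal{Y}+\lambda)^2+C\int|B|^4.
\end{equation}

To absorb the quartic term, consider the Lipschitz function $\beta:=(\overline{|B|^2})^{1/2}$ on $S^2$. Horizontal derivatives commute with averaging, so $|\nabla\beta|^2\leq\overline{|\nabla^hB|^2}$. In the round metric $\rho^2g_{S^2}$, the area of $D_{\lambda}(a)$ is bounded from below. The Sobolev--Poincar\'e inequality in this metric, together with Proposition \ref{profile}(ii), gives
\begin{equation}\label{sob}
\Big(\int_{S^2}\rho^2\beta^4\Big)^{1/2}\leq C\int_{S^2}|\nabla\beta|^2+C\int_{D_{\lambda}(a)}\rho^2\beta^2\leq C\mathcal{B}.
\end{equation}

Let $\phi(x)$ be the maximum of $|B|/\rho$ on the fiber over $x$. By (i) and (iii), $\phi$ is bounded, and tends to zero uniformly on each disk $D_{R\lambda}(a)$. The complement of this disk has area at most $CR^{-2}$ in the metric $\rho^2g_{S^2}$. Hence $\int_{S^2}\rho^2\phi^4\to0$, and by (\ref{sob}),
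$$\int|B|^4\leq\int_{S^2}\rho^2\phi^2\beta^2\leq C\Big(\int_{S^2}\rho^2\phi^4\Big)^{1/2}\mathcal{B}=o(1)\mathcal{B}.$$
Thus (\ref{boch1}) gives $\mathcal{B}\leq C(\mathcal{Y}+\lambda)^2$ for large $j$. Finally, (i) and (\ref{sob}) show that $\int|du|^2|B|^2\leq C\int_{S^2}\rho^2\beta^2\leq C\mathcal{B}$.
\end{proof}

\subsection{Proof of Theorem \ref{rigidthm}}

We first show that, for small $\delta_0$, every map as in the theorem is smooth and satisfies $v=0$. If not, there is a sequence of counterexamples with $\delta_j,\eta_j\to0$. These maps are nonconstant, so we may assume that they satisfy the conclusions of Proposition \ref{profile}. In particular, they are smooth.

Since $|du|\leq C/\lambda$ everywhere, Lemma \ref{osclem} with $s=\lambda$ gives
\begin{equation}\label{vsup}
\sup_{S^2}\big(\overline{|v|^2}\big)^{1/2}\leq\frac{C\|v\|}{\lambda}=\frac{C\mu}{\delta\lambda}.
\end{equation}
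On each fiber, the $\R^L$-valued function $v$ has mean zero, and its derivative is $\nabla_Tv+\II(v,v)$. Integrating along the fiber and using (\ref{vsup}), we find
$$\max|v|\leq\delta\,\overline{|\nabla_Tv|}+C\delta\,\overline{|v|}\max|v|\leq\delta\,\overline{|\nabla_Tv|}+\frac{C\mu}{\lambda}\max|v|.$$
As $\mu/\lambda\to0$, it follows that $\max|v|\leq2\delta(\overline{|\nabla_Tv|^2})^{1/2}$ on every fiber for large $j$. Integrating over $S^2$, and using (\ref{vsup}) once more, we obtain
\begin{equation}\label{poinc}
\|v\|\leq2\delta\mathcal{Y},\qquad\big\||v|^2\big\|\leq\frac{C\mu}{\lambda}\mathcal{Y}.
\end{equation}

Lemmas \ref{jacobi} and \ref{bochner} and the Cauchy--Schwarz inequality now give
$$\mathcal{Y}^2\leq C(\mathcal{Y}+\lambda)\frac{\mu}{\lambda}\mathcal{Y}+C\delta\mathcal{Y}^2.$$
By (\ref{poinc}), $\mu=\delta\|v\|\leq2\delta^2\mathcal{Y}$, and therefore
$$\mathcal{Y}^2\leq C\Big(\frac{\mu}{\lambda}+\delta\Big)\mathcal{Y}^2.$$
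So $\mathcal{Y}=0$ for large $j$, and then $v=0$ by (\ref{poinc}). This is the desired contradiction.

Thus $u=\omega\circ\pi$ for a smooth map $\omega:S^2\to N$. If $\eta=0$, then $\omega$ is harmonic with energy less than $8\pi$, and (C) applies. If $\eta>0$, Lemma \ref{virial} with the conformal field $X=\nabla x_3$ gives
$$0=\int X(w)e=\frac{3\eta}{4}\int(1-x_3^2)^2e,$$
and $u$ is constant. \qed

\section{The Min-Max Energies}\label{minmax}

It remains to show that the min-max levels lie in the range covered by Theorem \ref{rigidthm}. In this section, norms refer to the metric $g_{\delta,\eta}$.

\begin{prop}\label{widthbd}
For every $k\geq3$ and every homotopically nontrivial map $f:S^k\to\CP^m$,
$$0<\mathcal{E}_f(S^3,g_{\delta,\eta})\leq4\pi\delta(1+\eta).$$
\end{prop}

\begin{proof}
The lower bound is proved as in (\cite{KS}, Section 2.1). For $\varepsilon\leq1$, the Poincar\'e inequality shows that the mean value of a map $u$ lies within distance $C(g_{\delta,\eta})E_{\varepsilon}(u)^{1/2}$ of $N$. If some family in $\Gamma_f$ had sufficiently small maximal energy, projecting its mean values to $N$ would extend $f$ over the ball.

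For the upper bound, view $S^3$ as the unit sphere of $\mathbb{C}^2$. A nonzero complex-linear map $A:\mathbb{C}^2\to\mathbb{C}^{m+1}$ determines a map $u_A(z):=[Az]$, defined almost everywhere on $S^3$. If $A$ has rank one, then $u_A$ is constant. If $A$ has rank two, then $u_A$ is the Hopf map followed by a conformal parametrization of a line. In both cases,
$$E(u_A)\leq4\pi\delta\max w=4\pi\delta(1+\eta).$$
By dominated convergence, $A\mapsto u_A$ is continuous in $L^2$.

Since $k\geq3$, the map $f$ lifts to a map $\hat{f}:S^k\to S^{2m+1}\subset\mathbb{C}^{m+1}$. Fix a unit vector $p\in\mathbb{C}^{m+1}$, and for $|y|\leq1$ define
$$A_y(z_1,z_2):=z_1|y|\hat{f}(y/|y|)+z_2(1-|y|)p.$$
This is a continuous family of nonzero linear maps, and $u_{A_y}\equiv f(y)$ when $|y|=1$.

Now smooth this family with the heat semigroup $H_s$ of $g_{\delta,\eta}$, acting on $\R^L$-valued functions. For $s>0$, the operator $H_s$ is bounded from $L^2$ to $W^{1,2}$ and fixes constants, so $(H_su_{A_y})\in\Gamma_f$. It does not increase the Dirichlet energy, and $\|u-H_su\|_{L^2}^2\leq2sE(u)$. Since $W\leq C\dist(\cdot,N)^2$, we conclude that
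$$\mathcal{E}_{f,\varepsilon}\leq(1+Cs\varepsilon^{-2})\,4\pi\delta(1+\eta).$$
Let $s\to0$, and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Choose $\Lambda\in(4\pi\kappa,8\pi)$, let $\delta_0$ be given by Theorem \ref{rigidthm}, and fix $\delta<\min\{\delta_0,1\}$. The sectional curvatures of $g_{\delta}$ lie between $b^2/4$ and $1-3b^2/4$, so they are positive. We can therefore choose $\eta\in(0,\delta_0)$ so small that $g:=g_{\delta,\eta}$ has positive sectional curvature and $4\pi\kappa(1+\eta)\leq\Lambda$. By Theorem \ref{rigidthm} and Proposition \ref{widthbd}, every nonconstant stationary harmonic map satisfies
$$E(u)>\Lambda\delta\geq\kappa\mathcal{E}_f>0,$$
which is (\ref{maingap}).

Let $u$ be a weak limit of the min-max solutions $u_{\varepsilon}$. Then $E(u)\leq\mathcal{E}_f$, so $u$ is not a nonconstant stationary harmonic map. Suppose that $E(u)=\mathcal{E}_f$. Then the convergence is strong and $\varepsilon^{-2}W(u_{\varepsilon})\to0$ in $L^1$, so the inner variation identity for $E_{\varepsilon}$ passes to the limit. Since $u$ is also weakly harmonic \cite{CS}, it is a nonconstant stationary harmonic map, a contradiction.
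\end{proof}

\begin{remark}
For $N=S^2\subset\R^3$ and $\eta=0$, the min-max level is attained. Every family in $\Gamma_f$ contains a map of mean zero, and the first eigenvalue of $g_{\delta}$ equals $2$ for $\delta\leq1$. Letting $\varepsilon\to0$ gives $\mathcal{E}_f\geq\mathrm{Vol}(g_{\delta})=4\pi\delta$, so $\mathcal{E}_f$ is exactly the energy of the Hopf map. Thus an arbitrarily small analytic change of the metric can remove every critical point near an attained min-max level.
\end{remark}

\begin{remark}\label{s3proof}
Finally, we justify Remark \ref{s3rk}. Take $N=S^3$, and let $f$ be the identity. Compose $\pi$ with the equatorial inclusion $S^2\subset S^3$ and with the conformal dilations of $S^3$. This gives an $L^2$-continuous family over the closed four-ball, with the required constant boundary values and with energy at most $4\pi\delta(1+\eta)$. Smoothing as above, and applying \cite{KS}, we obtain a nonconstant stationary harmonic map $(S^3,g_{\delta,\eta})\to S^3$ of energy at most $4\pi\delta(1+\eta)$. When $\eta>0$, the identity (\ref{vireq}) shows that this map is not constant along the fibers.
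\end{remark}

\begin{thebibliography}{99}

\bibitem{Bet} F. Bethuel, \emph{On the singular set of stationary harmonic maps}, Manuscripta Math. 78 (1993), 417--443.

\bibitem{CS} Y. Chen and M. Struwe, \emph{Existence and partial regularity results for the heat flow for harmonic maps}, Math. Z. 201 (1989), 83--103.

\bibitem{Der} G. H. Derrick, \emph{Comments on nonlinear wave equations as models for elementary particles}, J. Math. Phys. 5 (1964), 1252--1254.

\bibitem{EW} J. Eells and J. C. Wood, \emph{Harmonic maps from surfaces to complex projective spaces}, Adv. Math. 49 (1983), 217--263.

\bibitem{Hsu} D. Hsu, \emph{An approach to the regularity for stable-stationary harmonic maps}, Proc. Amer. Math. Soc. 133 (2005), 2805--2812.

\bibitem{KS} M. Karpukhin and D. Stern, \emph{Existence of harmonic maps and eigenvalue optimization in higher dimensions}, Invent. Math. 236 (2024); arXiv:2207.13635.

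\bibitem{KW} J. Kazdan and F. Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of Math. 99 (1974), 14--47.

\bibitem{LW} Y. Li and Y. Wang, \emph{Bubbling location for $F$-harmonic maps and inhomogeneous Landau--Lifshitz equations}, Comment. Math. Helv. 81 (2006), 433--448.

\bibitem{Lin} F.-H. Lin, \emph{Gradient estimates and blow-up analysis for stationary harmonic maps}, Ann. of Math. 149 (1999), 785--829.

\bibitem{Riv} T. Rivi\`ere, \emph{Harmonic maps from $S^3$ to $S^2$ with low Morse index}, J. Differential Geom. 125 (2023).

\bibitem{SU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of 2-spheres}, Ann. of Math. 113 (1981), 1--24.

\bibitem{Sch} R. Schoen, \emph{Analytic aspects of the harmonic map problem}, in Seminar on Nonlinear Partial Differential Equations, MSRI Publ. 2, Springer, 1984, 321--358.

\bibitem{SY} Y.-T. Siu and S.-T. Yau, \emph{Compact K\"ahler manifolds of positive bisectional curvature}, Invent. Math. 59 (1980), 189--204.

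\bibitem{Top} P. Topping, \emph{Rigidity in the harmonic map heat flow}, J. Differential Geom. 45 (1997), 593--610.

\end{thebibliography}

\end{document}
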